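\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\title[A short proof for Toeplitz determinants with slow decay]{A short proof of the cumulant bounds for Toeplitz determinants with slow Fourier decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a function on the unit circle with $|f_k|\le\kappa/|k|$. We give an elementary proof that, for $m\ge3$ and all $n$, the $m$-th Taylor coefficient of $\log\det T_n(e^{tf})$ has modulus at most $(20\kappa)^m$. Bradinoff and Duits obtained an exponential bound when the positive and negative Fourier parts of $f$ are bounded, and a bound of order $(cm)^m$ for a class of admissible symbols. Our estimate implies both theorems, needs neither extra hypothesis, and answers their question whether the bound is exponential in general. The proof writes the logarithm of the determinant as a sum over loops. The loops of degree at most $n$ give the truncated Szeg\H{o} sum, and the others are dominated by a geometric series.
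\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $a_k$ for the $k$-th Fourier coefficient of an integrable function $a$ on the unit circle $\mathbb T$, and put
\[
T_n(a)=(a_{i-j})_{i,j=1}^n,\qquad D_n(a)=\det T_n(a).
\]
This note concerns complex-valued functions $f\in L^2(\mathbb T)$ such that, for some $\kappa>0$,
\begin{equation}\label{eq:decay}
f_0=0,\qquad |f_k|\le\frac{\kappa}{|k|}\quad\text{for }k\ne0 .
\end{equation}
The first condition is a normalization, since adding a constant $c$ to $f$ multiplies $D_n(e^f)$ by $e^{nc}$. The aim is to estimate, uniformly in $n$, the coefficients of the Taylor series
\[
\log D_n(e^{tf})=\sum_{m=1}^\infty C_m^{(n)}(f)\,t^m .
\]
If $U$ is a Haar distributed $n\times n$ unitary matrix (the CUE), then $D_n(e^{tf})=\mathbb E\,e^{t\Tr f(U)}$. Hence $m!\,C_m^{(n)}(f)$ is the $m$-th cumulant of the linear statistic $\Tr f(U)$.

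\subsection{The Strong Szeg\H{o} Limit Theorem and singular symbols}

When $\sum|k||f_k|^2$ is finite, $D_n(e^f)$ tends to $\exp\sum_{k\ge1}kf_kf_{-k}$. This is the Strong Szeg\H{o} Limit Theorem, in the form due to Johansson \cite{Joh}; its history is told in \cite{DIK}. Condition \eqref{eq:decay} allows the sum to diverge logarithmically. That happens for Fisher--Hartwig symbols, where $f$ has jumps or logarithmic singularities. For such symbols, Riemann--Hilbert analysis gives estimates that remain valid as singularities merge; see Claeys--Krasovsky \cite{CK} and Fahs \cite{Fahs}.

\subsection{The theorems of Bradinoff and Duits}

Bradinoff and Duits \cite{BD} showed that the boundedness of the higher cumulants extends far beyond the Fisher--Hartwig class. Assuming \eqref{eq:decay}, they proved that $C_2^{(n)}(f)=\sum_{k\ge1}\min(k,n)f_kf_{-k}$ and that, for $m\ge3$,
\begin{itemize}
\item[(a)] $|C_m^{(n)}(f)|\le ac^m$, if $f_+=\sum_{k>0}f_kz^k$ and $f_-=\sum_{k<0}f_kz^k$ are bounded \cite[Theorem 2.1]{BD};
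\item[(b)] $|C_m^{(n)}(f)|\le a(cm)^m$, if $f$ is \emph{admissible} \cite[Theorem 2.10]{BD}.
\end{itemize}
Admissibility means that each of $f_\pm$ can be made bounded by adding frequencies of the opposite sign with coefficients at most $\kappa^*/|k|$, where $\kappa^*\ge\kappa$. The constants $a,c$ depend only on $\kappa$ (or $\kappa^*$) and on the bound $C$ for the sup norms involved. Whether (b) can be improved to an exponential bound is posed in \cite{BD} as an open problem.

Their proof combines the Baker--Campbell--Hausdorff series, Hilbert--Schmidt estimates for corners of words in Toeplitz and Hankel operators, and a determinant inequality of Breuer and Duits. Part (b) also needs Nehari's theorem and a calculus of twisted commutators. They mention that their strategy appears to allow stronger results, which they leave to future work. We know of no other proof of (a) or (b).

Here one argument treats both cases, and it uses none of these tools. The estimates consist of one induction and the summation of one series.

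\section{Statement of main results}

\subsection{A general bound on cumulants}

\begin{theorem}\label{thm:main}
Let $f$ satisfy \eqref{eq:decay} and let $n\in\mathbb N$. For $|t|\le1/(20\kappa)$ we have $e^{tf}\in L^1(\mathbb T)$ and $D_n(e^{tf})=e^{\Psi_n(t)}$, where $\Psi_n$ is continuous on this disc, analytic in its interior, vanishes at $0$, and satisfies
\begin{equation}\label{eq:mainbound}
\Bigl|\Psi_n(t)-t^2\sum_{k=1}^\infty\min(k,n)f_kf_{-k}\Bigr|\le1 .
\end{equation}
Moreover,
\[
C_1^{(n)}(f)=0,\qquad C_2^{(n)}(f)=\sum_{k=1}^\infty\min(k,n)f_kf_{-k},
\]
and
\[
|C_m^{(n)}(f)|\le(20\kappa)^m\qquad\text{for all }m\ge3 .
\]
\end{theorem}

Statements (a) and (b) follow with $a=1$ and with $c=20\kappa$ and $c=20\kappa^*$, respectively. Inequality \eqref{eq:mainbound} extends the two-sided determinant bound of \cite[Corollary 2.3]{BD} to every $f$ satisfying \eqref{eq:decay}.

\begin{remark}
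We have not optimized the number $20$, but it cannot be lowered below $2$. Indeed, $f=-2\log|1-z|$ has $\kappa=1$, and $D_1(e^{tf})=\Gamma(1-2t)/\Gamma(1-t)^2$ has a pole at $t=1/2$. The explicit constants in \cite[Section 7]{BD} have a different form, with $c$ proportional to $C$. They can therefore be smaller than ours when $C$ is much smaller than $\kappa$.
\end{remark}

The boundedness assumption can now also be removed from the estimate on mixed exponential moments in \cite[Corollary 2.5]{BD}. The deduction is the same as there.

\begin{corollary}
Let $f$ be real-valued, with $f_0=0$ and $|kf_k|=\kappa>0$ for $k\neq0$. If $s_j,\eta_j$ are finitely many real numbers with $\sum_j|s_j|\le1/(20\kappa)$, then
\[
\mathbb E\exp\Bigl(\sum_js_j\Tr f(e^{-i\eta_j}U)\Bigr)\asymp
\prod_{j,l}\min\bigl(n,|e^{i\eta_j}-e^{i\eta_l}|^{-1}\bigr)^{\kappa^2s_js_l},
\]
with absolute implied constants.
\end{corollary}

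\begin{proof}
The left side is $D_n(e^g)$, where $g_k=f_k\sum_js_je^{-ik\eta_j}$, so that $|kg_k|\le1/20$. By \eqref{eq:mainbound}, its logarithm equals
\[
\sum_{k=1}^nk|g_k|^2+\mathcal O(1)=\kappa^2\sum_{j,l}s_js_l\sum_{k=1}^n\frac{\cos k(\eta_j-\eta_l)}{k}+\mathcal O(1).
\]
Now use the standard estimate
$\sum_{k\le n}k^{-1}\cos k\theta=\log\min(n,|1-e^{i\theta}|^{-1})+\mathcal O(1)$, which is uniform in $n$ and $\theta$.
\end{proof}

\subsection{Overview of the proof}

There are three steps.

\subsubsection{Reducing the determinant}
Row and column operations turn $T_n(e^f)$ into the upper left $n\times n$ block of $I+AB^T$, for two explicit infinite matrices $A$ and $B$. This is a known device. It is a version of the triangular reduction of Basor and Helton \cite{BH}, which is also the first step in \cite{BD}. The generating kernels of $A$ and $B$ are those of Cafasso, Gavrylenko and Lisovyy \cite[Section 2]{CGL}. Their coefficients are, up to sign, Schur functions of hook shape, and the reduction also follows from Gessel's identity \cite{Ges} and Giambelli's formula. See \cite{BN} for the related description of the Schur measure as an $L$-ensemble.

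\subsubsection{Estimating the entries}
The entries of $A$ satisfy a linear recursion with coefficients $\pm kf_k$, which are exactly the quantities controlled by \eqref{eq:decay}. The recursion is the Murnaghan--Nakayama rule for hooks. We derive it with a differential operator that is applied to the same kernels in \cite[Section 2.2.3]{CGL}. An induction then bounds the entries by a kernel homogeneous of degree $-1$. No sup norm appears, which is why unbounded symbols need no separate treatment.

\subsubsection{Summing over loops}
The series for $\Tr\log(I+AB^T)$ is a sum over loops of indices, each of which has a degree. The loops of degree at most $n$ are unaffected by the truncation to an $n\times n$ block, and they add up to $\sum_{k\le n}kf_kf_{-k}$. This is a form of the moment identity of Diaconis and Shahshahani \cite{DS}. Every other loop has a step from an index that is not much smaller than $n$ to an index that is at most $n$. This pins the loop to the scale $n$ and prevents a logarithmic divergence. The remaining indices are summed as in Schur's proof of Hilbert's inequality \cite[Chapter IX]{HLP}.

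As far as we know, the entry estimate (Lemma~\ref{lem:entries}) and its use on loops (Lemma~\ref{lem:loops}) are new.

\subsection{Overview of the rest of the paper}

Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:bounds} contains the two estimates, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. The only input from the theory of Toeplitz determinants is Szeg\H{o}'s theorem for analytic symbols. Its classical proof is recalled in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Analytic symbols}

\begin{theorem}[Szeg\H{o}; see \cite{Wid} for complex symbols]\label{thm:szego}
If $g$ is analytic in a neighborhood of $\mathbb T$ and $g_0=0$, then $D_n(e^g)\to\exp\sum_{k\ge1}kg_kg_{-k}$ as $n\to\infty$.
\end{theorem}

\subsection{Two infinite matrices}

Call $f$ \emph{small} if it satisfies \eqref{eq:decay} with $\kappa=1/20$. For such $f$ set
\[
u(z)=\sum_{k\ge1}f_kz^k,\qquad v(z)=\sum_{k\ge1}f_{-k}z^k .
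\]
Both functions lie in the Hardy space $H^2$, and $f(z)=u(z)+v(1/z)$ almost everywhere on $\mathbb T$. The function
\begin{equation}\label{eq:kernel}
K(w,z)=\frac{e^{u(z)-u(w)}-1}{z-w}=\sum_{i,j\ge1}A_{ij}\,w^{i-1}z^{j-1}
\end{equation}
is analytic for $|w|,|z|<1$, and its expansion defines the matrix $A$. The matrix $B$ is defined by the same formula with $v$ in place of $u$.

We will use the integral comparisons
\begin{equation}\label{eq:sums}
\sum_{l=1}^jl^{-1/4}\le\tfrac43j^{3/4},\qquad
\sum_{l=1}^jl^{-3/4}\le4j^{1/4},\qquad
\sum_{l>j}l^{-5/4}\le4j^{-1/4}
\end{equation}
for $j\in\mathbb N$. The last one gives $\sum_{l>x}l^{-5/4}\le5x^{-1/4}$ for real $x>0$, by separating the first term.

\section{Bounds on entries and loops}\label{sec:bounds}

\subsection{Bounds on entries}

Put $\rho(i,j)=\min(i/j,\,j/i)^{1/4}$.

\begin{lemma}\label{lem:entries}
If $f$ is small, then for all $i,j\ge1$,
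\[
|A_{ij}|,\ |B_{ij}|\le\frac{\rho(i,j)}{16\sqrt{ij}} .
\]
\end{lemma}

\begin{proof}
It suffices to treat $A$. Let $h(z)=zu'(z)$, so that $h_k=kf_k$ and $|h_k|\le1/20$. Apply $z\partial_z+w\partial_w$ to both sides of $1+(z-w)K=e^{u(z)-u(w)}$ and divide by $z-w$. The result is
\[
(1+z\partial_z+w\partial_w)K=\frac{h(z)-h(w)}{z-w}+\bigl(h(z)-h(w)\bigr)K .
\]
Comparing coefficients of $w^{i-1}z^{j-1}$ gives
\begin{equation}\label{eq:recursion}
(i+j-1)A_{ij}=h_{i+j-1}+\sum_{l<j}h_{j-l}A_{il}-\sum_{l<i}h_{i-l}A_{lj},
\end{equation}
and therefore
\begin{equation}\label{eq:ineq}
(i+j-1)|A_{ij}|\le\frac1{20}\Bigl(1+\sum_{l<j}|A_{il}|+\sum_{l<i}|A_{lj}|\Bigr).
\end{equation}
Write $\mu=i^{-1/4}j^{-3/4}$. We show that $|A_{ij}|\le\mu/16$ by induction on $i+j$; for $i=j=1$ the sums below are empty. The induction hypothesis and \eqref{eq:sums} yield
\[
\sum_{l<j}|A_{il}|\le\frac{\mu}{16}(4j-1),\qquad
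\sum_{l<i}|A_{lj}|\le\frac\mu{16}\Bigl(\frac43i-1\Bigr)\le\frac\mu{16}(4i-3).
\]
Also $1\le(i+j-1)\mu$, because $1/\mu\le\max(i,j)$. Inserting these three bounds in \eqref{eq:ineq} gives
\[
|A_{ij}|\le\frac1{20}\Bigl(1+\frac14\Bigr)\mu=\frac\mu{16},
\]
which closes the induction. The transpose of $A$ also satisfies \eqref{eq:ineq}, so $|A_{ij}|\le i^{-3/4}j^{-1/4}/16$ as well. The smaller of the two bounds is the one claimed.
\end{proof}

\subsection{Bounds on loops}

A \emph{loop} is a tuple $\gamma=(i_1,\dots,i_{2p})$ of positive integers, with $p\ge1$ and the convention $i_{2p+1}=i_1$. Its \emph{weight} and \emph{degree} are
\[
\omega(\gamma)=\frac{(-1)^{p-1}}p\prod_{s=1}^pA_{i_{2s-1},i_{2s}}B_{i_{2s+1},i_{2s}},
\qquad d(\gamma)=p+\sum_{s=1}^{2p}(i_s-1).
\]
Let $\Gamma_n$ be the set of loops whose odd-numbered entries $i_1,i_3,\dots,i_{2p-1}$ are at most $n$. Neither $p$ nor any entry exceeds $d(\gamma)$. Hence there are finitely many loops of degree at most $n$, and all of them belong to $\Gamma_n$.

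By Lemma~\ref{lem:entries}, every small $f$ satisfies
\begin{equation}\label{eq:majorant}
|\omega(\gamma)|\le W(\gamma):=\frac1{p\,16^{2p}}\prod_{s=1}^{2p}\frac{\rho(i_s,i_{s+1})}{i_s}.
\end{equation}

\begin{lemma}\label{lem:loops}
For every $n\in\mathbb N$,
\[
\sum_{\gamma\in\Gamma_n,\ d(\gamma)\ge n}W(\gamma)\le\frac59 .
\]
\end{lemma}

\begin{proof}
Fix $p$, and let $i_s$ be a largest entry of a loop in the sum. Then $2p\,i_s>d(\gamma)\ge n$. One of $s,s+1$ is odd, so $i_{s+1}=\min(i_s,i_{s+1})\le n$. Thus the loop is a cyclic shift of a tuple with
\begin{equation}\label{eq:pinned}
i_1>\frac n{2p},\qquad i_2\le n .
\end{equation}
There are $2p$ cyclic shifts, and they preserve $W$. So the loops with this value of $p$ contribute at most $2p$ times the sum of $W$ over all tuples satisfying \eqref{eq:pinned}.

In that sum, bound $\rho(i_{2p},i_1)$ by $1$ and $\rho(i_1,i_2)$ by $(i_2/i_1)^{1/4}$. Then sum over $i_{2p},i_{2p-1},\dots,i_3$ in this order. Each of these $2p-2$ summations costs a factor of at most $8$, since by \eqref{eq:sums}
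\[
\sum_{j\ge1}\frac{\rho(i,j)}j=i^{-1/4}\sum_{j\le i}j^{-3/4}+i^{1/4}\sum_{j>i}j^{-5/4}\le8 .
\]
What remains is
\[
\sum_{i_1>n/(2p)}i_1^{-5/4}\sum_{i_2\le n}i_2^{-3/4}
\le5\Bigl(\frac{2p}n\Bigr)^{1/4}\cdot4n^{1/4}\le40p .
\]
The total is therefore at most
\[
\sum_{p\ge1}2p\cdot\frac{8^{2p-2}}{p\,16^{2p}}\cdot40p=\frac54\sum_{p\ge1}\frac p{4^p}=\frac59 .\qedhere
\]
\end{proof}

In particular, $\sum_{\gamma\in\Gamma_n}W(\gamma)<\infty$ for each $n$.

\section{Proof of main results}\label{sec:proof}

\subsection{The determinant as a sum over loops}

\begin{proposition}\label{prop:expansion}
If $f$ is small, then $e^f\in L^1(\mathbb T)$ and
\[
D_n(e^f)=\exp\sum_{\gamma\in\Gamma_n}\omega(\gamma).
\]
\end{proposition}

\begin{proof}
For $|w|<|z|<1$, add $1/(z-w)$ to both sides of \eqref{eq:kernel} and take the coefficient of $w^{i-1}$. Doing the same for $v$, we get
\begin{equation}\label{eq:rows}
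q_i(z)e^{u(z)}=z^{-i}+\sum_{j\ge1}A_{ij}z^{j-1},\qquad
\tilde q_i(z)e^{v(z)}=z^{-i}+\sum_{j\ge1}B_{ij}z^{j-1}.
\end{equation}
Here $q_i(z)=\sum_{l=1}^i(e^{-u})_{i-l}\,z^{-l}$, and $\tilde q_i$ is defined likewise from $v$. Each of them is $z^{-i}$ plus a linear combination of $z^{-1},\dots,z^{-(i-1)}$.

The rows of $A$ and $B$ are square summable by Lemma~\ref{lem:entries}. The case $i=1$ of \eqref{eq:rows} therefore shows that $e^u,e^v\in H^2$. Passing to radial limits, we see that $e^{f(z)}=e^{u(z)}e^{v(1/z)}$ is integrable and that \eqref{eq:rows} holds in $L^2(\mathbb T)$. By Parseval's identity,
\[
\int_{\mathbb T}q_i(z)\,\tilde q_l(1/z)\,e^{f(z)}\,\frac{|dz|}{2\pi}=\delta_{il}+M_{il},
\qquad M_{il}:=\sum_{j\ge1}A_{ij}B_{lj},
\]
for $1\le i,l\le n$. With $z^{-i}$ and $z^l$ in place of $q_i(z)$ and $\tilde q_l(1/z)$, the integral would be the $(i,l)$ entry of $T_n(e^f)$. Hence the $n\times n$ matrix $I+M$ is obtained from $T_n(e^f)$ by unitriangular row and column operations, and $D_n(e^f)=\det(I+M)$.

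For $\zeta$ near $0$ we have
\[
\det(I+\zeta M)=\exp\sum_{p\ge1}\frac{(-1)^{p-1}}p\,\zeta^p\Tr M^p .
\]
The coefficient of $\zeta^p$ in the exponent is the total weight of the loops in $\Gamma_n$ with $2p$ entries. By Lemma~\ref{lem:loops} these coefficients are absolutely summable. The identity thus extends to $|\zeta|\le1$, and we take $\zeta=1$.
\end{proof}

\subsection{Loops of low degree}

\begin{proposition}\label{prop:low}
If $f$ is small and $k\ge1$, then
\[
c_k:=\sum_{d(\gamma)=k}\omega(\gamma)=kf_kf_{-k}.
\]
\end{proposition}

\begin{proof}
For $0<r<1$, let $f^r$ have Fourier coefficients $r^{|k|}f_k$. This function is small, and it is analytic near $\mathbb T$. Replacing $f$ by $f^r$ turns $K(w,z)$ into $rK(rw,rz)$. It therefore multiplies $A_{ij}$ and $B_{ij}$ by $r^{i+j-1}$, and $\omega(\gamma)$ by $r^{2d(\gamma)}$. Proposition~\ref{prop:expansion} and Lemma~\ref{lem:loops} give
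\[
D_n(e^{f^r})=\exp\Bigl(\sum_{k=1}^nc_kr^{2k}+\varepsilon_n\Bigr),\qquad|\varepsilon_n|\le r^{2n}.
\]
Lemma~\ref{lem:loops} with $n=k$ also shows that $|c_k|\le1$. Letting $n\to\infty$ and using Theorem~\ref{thm:szego}, we find
\[
\exp\sum_{k\ge1}c_kr^{2k}=\exp\sum_{k\ge1}kf_kf_{-k}r^{2k}.
\]
The two exponents are continuous on $[0,1)$ and vanish at $r=0$. So they are equal, and so are their coefficients.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

For $|t|\le1/(20\kappa)$ the function $tf$ is small. Denote its weights by $\omega_t(\gamma)$, and define
\[
\Psi_n(t)=\sum_{\gamma\in\Gamma_n}\omega_t(\gamma).
\]
By Proposition~\ref{prop:expansion}, $e^{tf}$ is integrable and $D_n(e^{tf})=e^{\Psi_n(t)}$.

By \eqref{eq:recursion}, the entries $A_{ij}$ and $B_{ij}$ belonging to $tf$ are polynomials in $t$, of the form $tf_{i+j-1}+\mathcal O(t^2)$ and $tf_{-(i+j-1)}+\mathcal O(t^2)$. The series for $\Psi_n$ converges uniformly on the closed disc, by \eqref{eq:majorant} and Lemma~\ref{lem:loops}. Hence $\Psi_n$ is continuous there and analytic inside, and its Taylor coefficients can be computed term by term. The weight of a loop with $2p$ entries is divisible by $t^{2p}$. It follows that $\Psi_n(0)=C_1^{(n)}(f)=0$ and
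\[
C_2^{(n)}(f)=\sum_{i=1}^n\sum_{j=1}^\infty f_{i+j-1}f_{-(i+j-1)}=\sum_{k=1}^\infty\min(k,n)f_kf_{-k}.
\]

Now apply Proposition~\ref{prop:low} to the loops of degree at most $n$, and Lemma~\ref{lem:loops} to the others. We obtain
\[
\Bigl|\Psi_n(t)-t^2\sum_{k=1}^nkf_kf_{-k}\Bigr|\le\frac59 .
\]
Since $|t|^2\,n\sum_{k>n}|f_kf_{-k}|\le|t|^2\kappa^2\le1/400$, this proves \eqref{eq:mainbound}. Cauchy's estimate on the circle $|t|=1/(20\kappa)$, applied to the function in \eqref{eq:mainbound}, gives $|C_m^{(n)}(f)|\le(20\kappa)^m$ for $m\ge3$. \qed

\appendix

\section{Szeg\H{o}'s theorem for analytic symbols}

For completeness we recall the standard operator proof of Theorem~\ref{thm:szego}; see \cite{BH,Wid}.

Let $T(a)=(a_{i-j})_{i,j\ge1}$, acting on $\ell^2(\mathbb N)$, and let $P_n$ be the projection onto the first $n$ coordinates. Put $X=T(g_+)$ and $Y=T(g_-)$. These operators are strictly lower and strictly upper triangular, and $T(e^g)=e^Ye^X$. By triangularity, $D_n(e^g)$ is the determinant of the $n\times n$ block $P_nG(1)P_n$, where
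\[
G(s)=e^{-X}e^{sY}e^Xe^{-sY}.
\]
The commutator $YX-XY$ has entries $\sum_{l\ge1}g_{i+l-1}g_{-(j+l-1)}$, which decay exponentially in $i+j$. So it is of trace class, with trace $S=\sum_{k\ge1}kg_kg_{-k}$. The same is then true of
\[
Z=Y-e^XYe^{-X}=\int_0^1e^{\sigma X}(YX-XY)e^{-\sigma X}\,d\sigma .
\]
We have $G(0)=I$ and $G'(s)G(s)^{-1}=e^{-X}e^{sY}Ze^{-sY}e^X$. Therefore $G(s)-I$ is of trace class, and the logarithmic derivative of $\det G(s)$ equals $\Tr Z=S$. Thus $\det G(1)=e^S$. Finally, $P_n(G(1)-I)P_n$ converges to $G(1)-I$ in trace norm, so $D_n(e^g)\to e^S$. \qed

\end{document}
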